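# Subquadratic exchange distance of basis pairs in graphic matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two compatible basis pairs of a graphic or cographic matroid of rank $r$ are joined by $O(r^{9/5}\log^{4/5}r)$ symmetric exchanges. The best previous bound was $r^2$. Each element is exchanged $O((r\log r)^{4/5})$ times, so the weighted exchange conjecture of Bérczi, Mátravölgyi and Schwarcz holds for all graphs up to this factor. For graphs of treewidth $k$ the factor improves to $O(k^2\log r)$.

## 1. Introduction

A *symmetric exchange* replaces an ordered pair $(R,B)$ of bases of a matroid by a pair of bases $(R-e+f,\,B-f+e)$, where $e\in R\setminus B$ and $f\in B\setminus R$. Two pairs are *compatible* if they have the same union and the same intersection. Given nonnegative weights $\omega$, the exchange has weight $\omega(e)+\omega(f)$. The *width* of a sequence of exchanges is the largest number of times that one element is exchanged.

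Hamidoune (see [4]) conjectured that compatible pairs in a matroid of rank $r$ are joined by at most $r$ exchanges. Bérczi, Mátravölgyi and Schwarcz [1] conjectured that total weight $\omega(R\cup B)$ suffices.

**Previous results.**

- Farber, Richter and Shank [5] proved that compatible pairs in graphic and cographic matroids are always joined by exchanges.
- The main theorem of [1] proves both conjectures for wheels, with width two. That paper also treats strongly base orderable matroids, split matroids and spikes. It poses the problem of improving the quadratic bound for general graphs to a linear one.
- The same authors [2] obtained length $2r^2$ and width $4(r-1)$ for regular matroids of rank $r\ge2$, and length $r^2$ for graphic matroids. Their width bound gives weight $O(r)\,\omega(R\cup B)$.
- Larson [8] found compatible pairs in a binary matroid that are not joined at all. Thus both conjectures fail for general matroids.

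To our knowledge, quadratic length and linear width are the best known bounds for general graphs. In particular, $r^2$ is the bound used in the December 2026 work of Komarath and Rahul [6] on longer basis sequences.

**New results.** We lower the exponent in both bounds.

**Theorem 1.** *Let $(R_1,B_1)$ and $(R_2,B_2)$ be compatible basis pairs of a graphic or cographic matroid of rank $r\ge1$. They are joined by a sequence of symmetric exchanges of width at most*
$$W(r)=72\,\bigl(2r\log_2(2r)\bigr)^{4/5}.$$
*Consequently, this sequence has length at most $rW(r)$, and it has weight at most $W(r)\,\omega(R_1\cup B_1)$ for every nonnegative $\omega$ simultaneously.*

**Theorem 2.** *If the matroid is the graphic matroid of a graph of treewidth at most $k$, or its dual, then width $O(k^2\log(2r))$ suffices, with an absolute implied constant. Hence length $O(k^2r\log(2r))$ suffices.*

These are asymptotic improvements. We do not reach the conjectured linear bound, and for wheels the result of [1] remains sharper.

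**Method.** The classical proof [5, 2] repeatedly removes a vertex of degree three and represents its three edges by one. This becomes expensive when a single edge represents many original edges. We retire such an edge by extending a fixed part of one tree along a path to it. A dimension argument (Lemma 5) shows that the exchanges needed to build these paths rarely have to cross a small cut.

**Reduction to spanning trees.** Contract $R_1\cap B_1$ and delete the elements outside $R_1\cup B_1$. The resulting matroid and its dual have the same ordered partitions into two bases, so we may assume that it is graphic. Identify one vertex from each component of a representing graph. None of these operations increases treewidth.

We may therefore assume that $G$ is a connected loopless multigraph with $m$ edges, where $2\le m\le2r$, and that the two pairs are partitions of $E(G)$ into a red and a blue spanning tree.

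## 2. Rooted graphs

A *rooted graph* $(H,T)$ is a loopless multigraph $H$ with a nonempty set $T\subseteq V(H)$ of *terminals*. A *coloring* partitions $E(H)$ into a blue spanning tree of $H$ and a red spanning tree of $H/T$, the graph obtained by identifying all terminals. We consider only rooted graphs that have a coloring. An *exchange* swaps the colors of a red and a blue edge so that the result is again a coloring. Our problem concerns $(G,\{s\})$ for an arbitrary vertex $s$.

An edge between two terminals is *dead*, and all other edges are *live*. A dead edge is blue in every coloring.

We always direct the red edges away from $T$. Each nonterminal is then the head of exactly one red edge, and no terminal is the head of a red edge. Put $c_H(v)=1$ for terminals and $c_H(v)=2$ for nonterminals. Then
$$\sum_v c_H(v)=|E(H)|+1. \tag{1}$$
If the blue tree is directed away from a vertex $y$, every vertex $v\ne y$ has in-degree $c_H(v)$.

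A set $X\subseteq V(H)$ is *tight* if it contains a terminal and every coloring of $(H,T)$ restricts to a coloring of $(H[X],T\cap X)$. No red edge enters a tight set. Replacing the restriction by any other coloring of $(H[X],T\cap X)$ gives a coloring of $(H,T)$. Hence exchanges in the restriction are exchanges in $(H,T)$.

### Making an edge red

Let $e=uw$ with $u\in T$ and $w\notin T$. In a coloring in which $e$ is blue, the *far side* of $e$ is the vertex set of the component containing $w$ in the blue tree minus $e$.

**Lemma 3.** *Let $e$ be blue, with far side $X$.*

*(a) Every red edge $f$ entering $X$ can be exchanged with a blue edge that has an end in $X$, in such a way that either $e$ becomes red, or its new far side is a subset of $X$ containing neither end of $f$.*

*(b) If no red edge enters $X$, then $X$ is tight and $e$ is blue in every coloring.*

*Proof.* (a) Let $z\in X$ be the head of $f$. Let $S$ consist of $z$ and its red descendants. Since $u$ is a terminal, $u\notin S$. So the blue path from $z$ to $u$ has an edge $g$ with exactly one end in $S$. Replacing $f$ by $g$ gives a red spanning tree of $H/T$.

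The tail of $f$ lies outside $X$, so the blue path between the ends of $f$ contains the blue path from $z$ to $u$. Replacing $g$ by $f$ therefore gives a blue spanning tree. If $g\ne e$, then $g$ splits the blue tree on $X$ into a part containing $w$ and a part containing $z$. The first part is the new far side.

(b) The red path from $T$ to $w$ lies in $X$, so $X$ contains a terminal. The graph $H[X]$ has $|X|-1$ blue edges and $|X\setminus T|$ red edges. These are upper bounds for the two color classes of $H[X]$ in any coloring, so both are attained in every coloring. Thus, in every coloring, the blue edges span a tree on $X$ and every nonterminal of $X$ has its red parent in $X$. Hence $X$ is tight and $e$ is never red. ∎

A *run for $e$* applies (a) repeatedly, with any choices of $f$, until $e$ is red or (b) applies. In the latter case the run *fails with the tight set $X$*. If $e$ is already red, the run does nothing. The far side shrinks at each step, so runs terminate. Moreover:

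- A run cannot fail if $e$ is red in some coloring.
- An edge turns blue only when it is chosen as $f$, and this happens at most once in a run.

### Reductions

We use five operations on rooted graphs.

- **(R1) Absorption.** Let $e=uw$ be red in some coloring, with $u\in T$ and $w\notin T$. Delete $e$ and make $w$ a terminal.
- **(R2)** Delete a terminal of degree one.
- **(R3)** Delete a nonterminal of degree two.
- **(R4)** Let $v$ be a nonterminal with exactly three edges $a=vx$, $b=vy$ and $c$, where $a$ and $b$ have the same color in some coloring. In particular $x\ne y$. Delete $v$ and add an edge $d=xy$.
- **(R5)** Pass to $(H[X],T\cap X)$ for a tight set $X$.

The colorings after (R1) correspond bijectively to the earlier colorings in which $e$ is red. In (R2), the deleted edge is always blue, so there is another terminal and the colorings again correspond bijectively. In (R3), the deleted vertex is a leaf of both trees, and its two edges can always be exchanged with each other. In these three cases, exchanges after the reduction are also exchanges before it.

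Both colors occur at every nonterminal. At a nonterminal of degree three, call the edge whose color occurs only once the *minority edge*. The colorings after (R4) correspond bijectively to the earlier colorings with minority edge $c$: give $a$ and $b$ the color of $d$, and give $c$ the other color.

The next lemma is the degree-three argument of [5, 2], stated for rooted graphs.

**Lemma 4.** *(a) Given two colorings and a nonterminal $v$ of degree three, at most one exchange of edges at $v$ in each coloring makes their minority edges at $v$ equal.*

*(b) After (R4), an exchange not involving $d$ lifts to the same exchange. An exchange of $d$ with an edge $f$ lifts to two exchanges that together use each of $a,b,c,f$ once.*

*Proof.* Suppose that $c$ is the minority edge at $v$. Adding $c$ to the other tree creates a cycle through $v$ that contains exactly one further edge at $v$, say $a$. Since $v$ is a leaf of the tree containing $c$, we can exchange $a$ and $c$. This makes $a$ the minority edge. So each coloring can reach two of the three possible minority edges with at most one exchange, which proves (a).

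The first assertion of (b) follows from the bijection. For the second, lift both colorings. In the first of them, exchange $c$ with one of $a,b$ as above, say with $a$. The result differs from the second lifted coloring exactly on $b$ and $f$, which have opposite colors. One more exchange finishes the lift. ∎

## 3. A locality lemma

A *chain* is a sequence of rooted graphs obtained from $(G,\{s\})$ by reductions (R1)–(R5). We write $c_G$ for the function $c$ of this initial rooted graph.

Along a chain, each edge of the current graph $H$ has a *thread*, which is a path of $G$ with the same ends. Initially every edge is its own thread. Edges of $G$ that lie on no thread are *frozen* and have a permanent direction. To *freeze* an edge of $H$ in a given direction is to freeze its thread as a directed path. The reductions act as follows.

- In (R1), freeze $e$ towards $w$.
- In (R2) and (R3), freeze the deleted edges towards the deleted vertex.
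- In (R4), freeze $c$ towards $v$. The thread of $d$ is the union of the threads of $a$ and $b$.
- In (R5), take any coloring and freeze all edges not in $H[X]$. Direct the red ones away from $T$ and the blue ones away from $X$.

Threads are edge-disjoint. An inner vertex of a thread lies neither in $H$ nor on another thread. Each of the rules preserves the following invariant: the number of frozen edges entering a vertex $v$ of $G$ is
$$
\begin{cases}
c_G(v)-c_H(v)&\text{if }v\in V(H),\\
c_G(v)-1&\text{if $v$ is an inner vertex of a thread},\\
c_G(v)&\text{otherwise.}
\end{cases}\tag{2}
$$

Fix $\Sigma\subseteq E(G)$. An edge of $H$ is a *$\Sigma$-edge* if its thread contains an edge of $\Sigma$. The absorption of $e=uw$ in $(H,T)$ is *$\Sigma$-critical* if there are a set $C\subseteq V(H)$ containing $w$ and a coloring in which $e$ is blue, with far side $X$, such that:

1. every edge of $H$ with exactly one end in $C$ is a $\Sigma$-edge;
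2. $X\not\subseteq C$;
3. no red edge entering $X$ has its head in $C$.

Conditions 2 and 3 hold whenever a run for $e$ is forced to choose an edge $f$ whose head is outside $C$.

**Lemma 5.** *Every chain contains at most $|\Sigma|^2+|\Sigma|$ absorptions that are $\Sigma$-critical.*

The proof encodes boundary behavior in a small matrix, in the spirit of Kratsch and Wahlström [7], and then bounds how often that matrix can degenerate.

*Proof.* Put $q=|\Sigma|$. The threads of the absorbed edges are edge-disjoint, so at most $q$ absorbed edges are $\Sigma$-edges. Call the other critical absorptions *proper*. We show that there are at most $q^2$ of them. We may assume that there is at least one.

**Step 1: orientations.** Let $\Gamma$ be the set of the $2q$ half-edges of $\Sigma$, each located at one end of its edge. For $J\subseteq\Gamma$, a *$J$-orientation* is an orientation of $E(G)\setminus\Sigma$ such that, for every vertex $v$,
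$$\operatorname{indeg}(v)+|\{\text{half-edges of $J$ at }v\}|=c_G(v).$$
By (1), this requires $|J|=q+1$. Call $J$ *feasible* at a stage of the chain if some $J$-orientation agrees with the directions of all frozen edges outside $\Sigma$.

*Claim. For every proper absorption, some $J$ is feasible just before it and infeasible just after it.*

Take $e=uw$, $C$, $X$ and the coloring from the definition. The blue tree on $X$ contains $w\in C$ and a vertex outside $C$. It therefore contains a $\Sigma$-edge $g$. Choose $\sigma\in\Sigma$ on the thread of $g$.

Direct the red edges of $H$ as usual, and direct the blue edges other than $g$ away from $g$. In particular, $e$ is directed from $w$ to $u$. Direct the threads of these edges accordingly. On the thread of $g$, direct the edges other than $\sigma$ away from $\sigma$. Frozen edges keep their directions.

Let $J$ consist of both halves of $\sigma$ and the head half of every other edge of $\Sigma$. Count $\sigma$ as entering both of its ends. Then the threads supply $c_H(v)$ entering edges at each $v\in V(H)$, and one entering edge at each inner vertex of a thread. By (2), we have constructed a $J$-orientation. So $J$ is feasible before the absorption.

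Call an edge of $G$ *free* if it is outside $\Sigma$ and is not frozen before the absorption. Put $Y=X\cap C$. Let $Y^*$ be the set of vertices of $G$ from which $Y$ can be reached by a directed path of free edges. Then $w\in Y^*$, and no free edge enters $Y^*$.

Let $ww'$ be the edge at $w$ on the thread of $e$. It is free, since the absorption is proper. We show that $w'\notin Y^*$. A directed free path from $w'$ to $Y$ would follow the thread of $e$ to $u\notin Y$, and would then traverse whole threads. It would thus traverse the thread of an edge of $H$ that enters $Y$ and is not a $\Sigma$-edge. By condition 1, both ends of that edge lie in $C$, so the edge enters $X$. It is not red, by condition 3. It is not blue, because the only blue edge with exactly one end in $X$ is $e$, which leaves $X$. This is a contradiction.

The sum of the in-degrees over $Y^*$ is determined by $J$. Hence all $J$-orientations that agree with the frozen edges have the same number of free edges entering $Y^*$, namely zero. The absorption freezes $ww'$ towards $w$, that is, into $Y^*$. So $J$ becomes infeasible, which proves the claim.

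**Step 2: determinants.** Form a matrix $M_0$ with $c_G(v)$ rows for each vertex $v$, and with columns indexed by $(E(G)\setminus\Sigma)\cup\Gamma$. Put a distinct indeterminate in each position where the edge or half-edge of the column is incident with the vertex of the row. All other entries are zero.

Obtain $M_i$ from $M_0$ as follows: in the column of each edge that is frozen at stage $i$, set the entries in the rows of its tail to zero. Thus $M_{i+1}$ arises from $M_i$ by setting some indeterminates to zero.

For $|J|=q+1$, let $M_i[J]$ be the square submatrix with columns $(E(G)\setminus\Sigma)\cup J$. Nonzero terms in its determinant cannot cancel. Such a term assigns every column to an allowed incident vertex, with exactly $c_G(v)$ columns assigned to $v$. Therefore
$$\det M_i[J]\ne0\iff J\text{ is feasible at stage }i.$$

**Step 3: dimension.** Let $t$ be the stage just before the last proper absorption. By the claim, some $J_0$ is feasible at stage $t$, and hence at all earlier stages. For $i\le t$, let $A_i$ be the submatrix of $M_i[J_0]^{-1}M_i$ with rows $J_0$ and columns $\Gamma\setminus J_0$. It has $N=(q+1)(q-1)=q^2-1$ entries. Expanding along the identity columns gives
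$$\frac{\det M_i[J]}{\det M_i[J_0]}=\pm\det A_i[J_0\setminus J,\ J\setminus J_0].\tag{3}$$

Let $\mathfrak p_i\subseteq\mathbb Q[z_1,\dots,z_N]$ be the ideal of polynomial relations among the entries of $A_i$. It is prime, being the kernel of a homomorphism into a field of rational functions.

The entries of $A_i$ have common denominator $\det M_i[J_0]$. For $i<t$, this denominator remains nonzero under the substitution that produces $M_{i+1}$. That substitution takes $A_i$ to $A_{i+1}$, so $\mathfrak p_i\subseteq\mathfrak p_{i+1}$. By the claim and (3), at a proper absorption some nonzero minor becomes zero, so the inclusion is then strict.

The ring $\mathbb Q[z_1,\dots,z_N]$ has Krull dimension $N$, so at most $N$ of these inclusions are strict. Counting the last proper absorption as well gives at most $N+1=q^2$. ∎

## 4. Proof of Theorem 1

Set
$$\lambda=\log_2m,\qquad \tau=(m\lambda)^{4/5},\qquad \varepsilon=(m\lambda)^{-3/5},\qquad h=\lceil\lambda/\varepsilon\rceil+1.$$
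We construct a sequence of width at most $72\tau$.

### Bundles and clusters

Each edge of the current graph *represents* a *bundle* of edges of $G$. Initially it represents only itself. In (R4), the bundle of $d$ is the union of the bundles of $a$, $b$ and $c$. Unlike the thread, the bundle includes the contribution of $c$.

Bundles are disjoint. By Lemma 4(b), an exchange of two current edges lifts to a sequence in $G$ that uses each edge of their two bundles once, and uses no other edge. An edge is *heavy* if it is live and its bundle has more than $\tau$ elements.

We also *mark* some edges. Initially none is marked. Marks persist, and in (R4) the edge $d$ is marked exactly when $a$ or $b$ is marked. A *cluster* is a component of the spanning subgraph formed by the unmarked edges.

We keep clusters of small diameter by standard ball growing [9]. Suppose that a cluster has diameter greater than $2h$. It then contains two disjoint balls of radius $h$, one of which spans at most half of its edges. Let $n_j$ be the number of edges of the cluster spanned by the concentric ball of radius $j$. Since $n_1\ge1$ and $(1+\varepsilon)^{h-1}\ge 2^\lambda=m$, some $j$ with $1\le j<h$ satisfies $n_{j+1}\le(1+\varepsilon)n_j$. Mark the edges of the cluster that leave the ball of radius $j$. There are at most $\varepsilon n_j$ of them.

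To *refine the clusters* is to repeat this until every cluster has diameter at most $2h$.

**Lemma 6.** *Along any chain, with refinements performed at arbitrary stages, the refinements mark at most $\sqrt\tau$ edges in total.*

*Proof.* When a ball is cut off, charge $\varepsilon$ to each of its $n_j$ edges. The number of edges in the cluster of a charged edge drops by a factor of at least two. Reductions never increase this number, provided that in (R4) we identify an unmarked $d$ with $a$. Hence each edge is charged at most $\lambda$ times. The total charge is at most $\varepsilon m\lambda=\sqrt\tau$. ∎

### The procedure

The procedure receives a rooted graph with bundles and marks, together with two colorings $P$ and $Q$. It performs exchanges on both colorings until they agree. All exchanges are lifted back to the input graph. The exchanges on $P$, followed by those on $Q$ in reverse order, then transform the first input coloring into the second.

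Repeat the first applicable step.

**Step A.** If there is no nonterminal, stop. All edges are blue, so $P=Q$.

**Step B.** If a terminal has degree one, apply (R2).

**Step C.** Suppose that a nonterminal of degree at most three is incident with no heavy edge. If it has degree two, make $P$ and $Q$ agree at it with at most one exchange, and apply (R3). If it has degree three, use Lemma 4(a) and apply (R4) with the common minority edge as $c$.

**Step D.** Otherwise perform a *round*, defined below.

At the start of a round, every terminal has degree at least two and Step C does not apply. Therefore:

> $(*)$ Every vertex $v$ of degree less than $2c_H(v)$ is incident with a heavy edge.

Such a vertex exists by (1). Choose a heavy edge $p$, and refine the clusters.

Choose a path $v_0,\dots,v_\ell$ from a terminal to an end of $p$ that has at most $2h+1$ vertices in each cluster. To obtain it, take a path in the graph with the clusters contracted, and use shortest paths within the clusters. Write $e_i$ for its edge from $v_{i-1}$ to $v_i$. Put $e_{\ell+1}=p$, and let $v_{\ell+1}$ be the other end of $p$. Let $C_i$ be the vertex set of the cluster containing $v_i$ at this moment. The sets $C_i$ stay fixed during the round.

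Process the indices $i=1,\dots,\ell+1$ in order. When we reach $i$, the vertex $v_{i-1}$ is a terminal. If $v_i$ is also a terminal, do nothing. Otherwise $e_i$ is still present, and we try a run for $e_i$ on a copy of $P$. The exchanges of this trial are discarded.

- **The trial succeeds.** Then no run for $e_i$ can fail. Perform a run on each of $P$ and $Q$, always choosing an edge $f$ with head in $C_i$ if there is one. Then absorb $e_i$.
- **The trial fails with a tight set $X$.** Call the procedure recursively on $(H[X],T\cap X)$, with the inherited colorings, bundles and marks. Apply the exchanges that it returns, so that $P$ and $Q$ agree on $H[X]$. Reductions and marks made within the call are local to it. Then absorb all red edges of $H[X]$, working outwards from the terminals. Every vertex of $X$ is now a terminal, and the remaining edges of $H[X]$ form a spanning tree of dead edges.

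In both cases $v_i$ becomes a terminal. At the end of the round, $p$ has been absorbed or is dead.

Each of Steps B–D decreases the number of edges. A recursive call has fewer edges than its caller, since it omits $e_i$. So the procedure terminates.

**Lemma 7.** *If a round makes a recursive call on $X$, then some edge that was heavy at the start of the round is not in $H[X]$.*

*Proof.* Let $(H_0,T_0)$ be the rooted graph at the start of the round, and suppose that the call is made at index $i$. Take the coloring in which the trial failed. Restore the edges absorbed during this round as red edges, which gives a coloring of $(H_0,T_0)$. Direct its blue tree away from $v_i\in X$. Every vertex $v\notin X$ then has in-degree $c_{H_0}(v)$.

Say that an edge *crosses* if it has exactly one end in $X$. The only crossing blue edge is the live edge $e_i$, which leaves $X$. Since the trial failed, every edge entering $X$ is a restored edge.

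Each tight set treated earlier in this round is spanned by a tree of dead edges. These edges are blue and do not cross, so the set lies inside $X$ or is disjoint from it. Consequently, every crossing restored edge is a path edge $e_j$ with $j<i$, absorbed at index $j$ and directed from $v_{j-1}$ to $v_j$. Conversely, a crossing edge $e_j$ with $j<i$ must be a restored edge, since otherwise it would be dead.

The path $v_0,\dots,v_{i-1}$ ends outside $X$, so it leaves $X$ at least as often as it enters. Counting $e_i$ as well, strictly more edges leave $X$ than enter it. Hence some $v\notin X$ has smaller out-degree than in-degree. Its degree in $H_0$ is less than $2c_{H_0}(v)$. By $(*)$, it was incident with a heavy edge, and this edge is not in $H[X]$. ∎

### Counting the exchanges of one edge

Fix $x\in E(G)$. Follow the execution for as long as $x$ is represented by a live edge. Enter a recursive call exactly when the representative of $x$ belongs to its graph $H[X]$. Call the resulting part of the execution the *history* of $x$.

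A call that we do not enter never exchanges $x$. After a call that we do enter, all edges of $H[X]$ are absorbed or become dead, so $x$ is never exchanged again and we need not return from the call. Thus the history contains every exchange that uses $x$. Its rooted graphs form a chain, in which entering a call is an instance of (R5).

Whenever a refinement in this history marks an edge, put one edge of its thread into a set $\Sigma$. Every marked edge in the history is then a $\Sigma$-edge, and $|\Sigma|\le\sqrt\tau$ by Lemma 6. By Lemma 5, the history contains at most
$$\tau+\sqrt\tau\le2\tau\tag{4}$$
absorptions that are $\Sigma$-critical.

**Exchanges in Step C.** One application uses $x$ at most twice, and does so only if the representative of $x$ is incident with the deleted vertex. In that case its bundle has size at most $\tau$. Afterwards, either the history ends or the bundle containing $x$ has grown by at least two. So Step C uses $x$ at most $\tau+1$ times in total.

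**The number of rounds.** Let $\mu$ be the total size of the bundles of live edges. Initially $\mu=m$, and $\mu$ never increases along the history. At the start of each round, $\mu>\tau$.

If the history reaches the end of a round, then $p$ is no longer a live edge, so $\mu$ has dropped by more than $\tau$. If the history leaves the round by entering a recursive call, the same holds by Lemma 7. Hence the history meets at most $m/\tau$ rounds.

**Exchanges in the runs of one round.** Let $\xi$ be the representative of $x$ in this round. Let $\gamma$ be the number of $\Sigma$-critical absorptions of this round that belong to the history.

Suppose that $\xi$ turns blue in a run for $e_i$. It is then the edge $f$ chosen in Lemma 3(a). There are two cases.

- Its head lies in $C_i$. The two ends of $\xi$ lie in at most two clusters, so this is possible for at most $2(2h+1)+1=4h+3$ indices $i$.
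- Its head lies outside $C_i$. Then the far side is not contained in $C_i$. By our choice of $f$, no red edge entering the far side has its head in $C_i$. All edges with exactly one end in $C_i$ are marked. So the absorption of $e_i$ that follows is $\Sigma$-critical.

An edge turns blue at most once per run, and its color changes alternate. In each of $P$ and $Q$, the runs of this round therefore exchange $\xi$ at most $2(4h+3+\gamma)+1$ times. Together they use $x$ at most $16h+14+4\gamma$ times.

**The total.** We have $h\le\lambda/\varepsilon+2$, $m\lambda/\varepsilon=\tau^2$ and $m\le\tau^2$. Hence
$$(16h+14)\frac m\tau\le\frac{16m\lambda}{\varepsilon\tau}+\frac{46m}{\tau}\le62\tau.$$
With (4), the number of exchanges that use $x$ is at most
$$(\tau+1)+62\tau+4\cdot2\tau\le72\tau\le W(r).$$

Each exchange uses two of the $m\le2r$ edges, so the length is at most $rW(r)$. The weight bound follows by summing over the edges. This proves Theorem 1. ∎

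## 5. Proof of Theorem 2

We use the following result of Bodlaender and Hagerup [3]: an $n$-vertex graph of treewidth at most $k$ has a rooted binary tree decomposition of width at most $3k+2$ and depth $O(\log n)$. Take such a decomposition of $G$. Its bags have size at most $\beta=3k+3$, and its root-to-leaf paths have at most $D=O(\log(2r))$ nodes.

**Turning bags into edge cuts.** Define a graph $G'$ with a vertex $(v,t)$ for each node $t$ and each vertex $v$ in its bag. We say that $(v,t)$ lies *at* $t$. If adjacent nodes $t,t'$ both contain $v$, join $(v,t)$ and $(v,t')$ by a pair of parallel edges. Place each edge of $G$ between the copies of its ends at one node whose bag contains both ends.

In any partition of $G'$ into two spanning trees, each added pair has one edge of each color. Contracting the pairs gives a partition of $G$ into two spanning trees, and every such partition of $G$ arises in this way. An exchange in $G'$ either swaps the two edges of an added pair or induces an exchange in $G$. It therefore suffices to bound the width in $G'$.

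Let $V_t$ be the set of vertices lying at $t$ or at a descendant of $t$. Let $\Sigma_t$ be the set of edges with exactly one end in $V_t$. Then $|\Sigma_t|\le2\beta$.

**The sequence.** Extend the two given colorings to colorings $P,Q$ of $G'$, and make one vertex a terminal. While there is a nonterminal, choose an edge $e=uw$ that is red in $Q$, with $u\in T$ and $w\notin T$. Perform a run for $e$ on $P$, which cannot fail, and absorb $e$. At the end, $P=Q$.

The sets $V_t$ containing $w$ are nested. At each step of the run, choose $f$ so that its head lies in the smallest possible one of these sets.

**The width.** Fix a vertex $z$ of $G'$. We count the runs that choose some edge with head $z$. Let $\pi$ be the path in the decomposition tree from the root to the node at which $z$ lies. Different runs have different vertices $w$, so at most $\beta D$ runs have $w$ lying at a node of $\pi$.

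In every other run, $w\in V_t$ for a node $t\notin\pi$ whose parent is on $\pi$. There are at most $2D$ such nodes, and $z\notin V_t$ for each of them. Suppose that the run chooses an edge with head $z$. At that moment the far side is not contained in $V_t$, and no red edge entering it has its head in $V_t$. So the absorption that follows is $\Sigma_t$-critical, with $C=V_t$. By Lemma 5, applied to $G'$, this happens at most $4\beta^2+2\beta$ times for each $t$.

An edge has two possible heads, so it turns blue at most
$$2\bigl(\beta D+2D(4\beta^2+2\beta)\bigr)=O(k^2\log(2r))$$
times. Its color changes alternate, which proves Theorem 2. ∎

**Remark.** Komarath and Rahul [6] join compatible sequences of $\ell$ bases of a graphic matroid by $O(\ell r^4)$ exchanges. All their exchanges come from $O(\ell r^2)$ applications of the bound for pairs, in graphic matroids of rank at most $r$. Substituting Theorem 1 improves their bound to $O(\ell r^{19/5}\log^{4/5}(2r))$.
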